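# Containment of Queries with Nested Recursion and Disjunction, in Description Logics and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Containment is known to be decidable for many recursive query languages, and for conjunctive queries mediated by ontologies with disjunction. We prove a single theorem that covers both, and lets recursion and disjunction be nested in each other to any depth. It concerns hMSO, the fragment of monadic second-order logic in which sets are quantified universally, elements existentially, and input relations occur positively. We show that containment in an hMSO query is decidable and Tower-complete, even if the contained query is an arbitrary disjunctive Datalog program. The result extends to guarded second-order quantifiers. We also show that first-order rewritability of hMSO queries is decidable, and that hMSO is closed under mediation by ontologies in $\mathcal{SROI}$ and $\mu\mathcal{ALCOI}$. Hence containment and first-order rewritability are decidable for nested regular path queries with loop tests and intersection, mediated by ontologies with inverses, nominals and fixpoints. Counterexamples to containment need not be tree-like, and our proof replaces tree automata by an iterated use of the Graham–Rothschild theorem.

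## 1 Introduction

Query containment asks whether the answers to one query are always among the answers to another. It underlies query optimization, and it is the test needed to replace an ontology by a module or a new version without changing any answers. It is undecidable for Datalog (Shmueli 1993). Two lines of research have looked for expressive languages in which it is decidable.

In databases, the effort has gone into *recursion*. Decidability is known for conjunctive two-way regular path queries (Calvanese et al. 2000) and regular queries (Reutter, Romero, and Vardi 2017). It is also known for nested monadically defined and nested guarded queries (Rudolph and Krötzsch 2013; Bourhis, Krötzsch, and Rudolph 2015). All these results can be explained by an observation of Courcelle (1991): if a Datalog query is not contained in a homomorphism-closed query, then some counterexample has bounded treewidth.

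In description logics (DLs), the effort has gone into *disjunction*, for which this observation fails. Ontology-mediated queries (OMQs) with $\mathcal{ALC}$ ontologies and unions of conjunctive queries (UCQs) correspond to monadic disjunctive Datalog (Bienvenu et al. 2014b). For this language, containment is decidable (Feder and Vardi 1998) and 2NExpTime-complete (Bourhis and Lutz 2016), and first-order (FO) rewritability is decidable (Feier, Kuusisto, and Lutz 2019). Barsukov, Pinsker, and Rydval (2025) extended both results to frontier-guarded disjunctive Datalog. These proofs start from finitely many forbidden patterns, whereas a recursive query has infinitely many.

The two features meet when path queries are posed over ontologies. Bienvenu, Calvanese, Ortiz, and Šimkus (2014a) determined the complexity of answering nested path queries in DLs. They closed by asking about loop tests, and about containment under DL constraints. We treat both questions together, for the general form of containment in which the two ontologies may differ and the data signature may be restricted.

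Our approach is to identify a logic, hMSO, in which recursion and disjunction are both instances of universal set quantification. We prove three results.

1. Containment in an hMSO query is decidable. The contained query may be any universal second-order formula with an existential first-order part (Theorem 1). The problem is Tower-complete (Theorem 3).
2. Every hMSO query mediated by a $\mathcal{SROI}$ or $\mu\mathcal{ALCOI}$ ontology is effectively equivalent to an hMSO query without an ontology (Theorem 2).
3. FO-rewritability of hMSO queries is decidable (Theorem 4).

The guarded version of the logic, hGSO, includes both nested guarded queries and frontier-guarded disjunctive Datalog. Feller et al. (2023) single these out as the most expressive known homomorphism-closed languages within both guarded and universal second-order logic. Table 1 summarizes the results on containment.

| Contained query | Containing query | Containment |
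|---|---|---|
| Datalog | nested guarded queries | decidable, non-elementary |
| $(\mathcal{ALCI}$, UCQ$)$ | the same | 2NExpTime-c |
| frontier-guarded disjunctive Datalog | the same | 2NExpTime-c |
| any ∀∃-formula | hMSO | **Tower-c** |
| disjunctive Datalog, hGSO | hGSO | **Tower-c** |
| $(\mathcal{SROI}$ or $\mu\mathcal{ALCOI}$, hMSO$)$ | the same | **decidable** |
| homomorphism-closed MSO | UCQ | undecidable (Proposition 2) |

*Table 1: Query containment. The 'c' stands for completeness, and the main results of this paper are in bold.*

Several ideas come from earlier work. Deciding a problem by searching for a canonical object in a Ramsey structure is due to Bodirsky, Pinsker, and Tsankov (2013). Barsukov, Pinsker, and Rydval (2025) applied it to containment, using Ramsey classes of Hubička and Nešetřil (2019). Bodirsky, Knäuer, and Rudolph (2021) showed that constraint satisfaction problems definable in MSO have ω-categorical templates, but their construction does not supply a Ramsey property. Fouché (1997) and Hubička (2020) obtained Ramsey theorems for particular structures by coding elements as words. Our main new ingredient is a template that stores winning strategies of the model-checking game in multidimensional arrays, together with a Ramsey theorem for such arrays.

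## 2 Preliminaries

Structures are relational and non-empty. Signatures $\Sigma$ are finite and have no nullary symbols. We write $[n]$ for $\{1,\dots,n\}$. A formula $\varphi_1$ is *contained* in $\varphi_2$, written $\varphi_1\subseteq\varphi_2$, if every finite structure and assignment satisfying $\varphi_1$ satisfies $\varphi_2$. A formula is *FO-rewritable* if it is equivalent to a first-order formula on finite structures.

Concepts of the DL $\mu\mathcal{ALCOI}$, which we take to include Self, have the negation normal form

$$C ::= \top\mid\bot\mid L\mid\neg L\mid C\sqcap C\mid C\sqcup C\mid\exists r.C\mid\forall r.C\mid V\mid\mu V.C\mid\nu V.C .$$

Here $r$ is a role name or its inverse, and $L$ is a concept name, a nominal $\{o\}$, or $\exists r.\mathsf{Self}$. Fixpoints can express $\exists E.C$ and $\forall E.C$ for regular expressions $E$ over roles. A TBox $\mathcal T$ amounts to one closed concept $C_{\mathcal T}$ that must hold everywhere. The DL $\mathcal{SROI}$ is $\mathcal{SROIQ}$ (Horrocks, Kutz, and Sattler 2006) without number restrictions.

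**Semantics.** We use the standard evaluation game on an interpretation $\mathcal J$. Its positions are pairs $(d,D)$ of an element and a subconcept. The verifier moves at $\sqcup$ and $\exists$, the refuter moves at $\sqcap$ and $\forall$, and fixpoints are unfolded. The verifier wins a play ending in a literal if the literal is true. She wins an infinite play if its largest recurring priority is even, where priorities depend only on subconcepts. Then $\mathcal J\models\mathcal T$ iff she wins from every $(d,C_{\mathcal T})$. She has one positional strategy that wins from all her winning positions (Emerson and Jutla 1991).

An *OMQ* is a triple $(\mathcal T,\Sigma,q)$, and an *ABox* is a finite $\Sigma$-structure $\mathcal A$. Individual names in $\mathcal T$ and $q$ are treated as additional free variables, and so are assigned elements of $\mathcal A$. A tuple $\bar a$ is a *certain answer* if $\mathcal J\models q(h(\bar a))$ for every model $\mathcal J$ of $\mathcal T$ and every homomorphism $h:\mathcal A\to\mathcal J$ that respects the names. In particular, we make no unique name assumption. Containment and FO-rewritability of OMQs refer to certain answers.

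**Complexity.** Tower is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness is under elementary reductions (Schmitz 2016).

## 3 Homomorphic Monadic Second-Order Queries

**Definition 1.** Formulas of *hMSO* are given by

$$\varphi ::= \top\mid\bot\mid R(\bar x)\mid x=y\mid X(x)\mid\neg X(x)\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\forall X\,\varphi ,$$

where $R\in\Sigma$ and $X$ is a set variable. The logic *hGSO* also allows $\forall X$ for $X$ of higher arity. Such an $X$ may occur only in *guarded literals* $R(\bar x)\wedge X(\bar y)$ and $R(\bar x)\wedge\neg X(\bar y)$, with $\bar y$ among $\bar x$. Queries have no free second-order variables.

A *∀∃-formula* has the form $\forall\bar S\,\exists\bar y\,\eta$, where the $\bar S$ are relation variables of any arity and $\eta$ is any quantifier-free formula.

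A disjunctive Datalog query is a ∀∃-formula: for all intensional relations, some rule is violated or the goal holds. If the program is monadic, this is an hMSO formula. If it is frontier-guarded, only guarded tuples matter, and adding guards yields an hGSO formula. Nested monadically defined and nested guarded queries translate in the same way, with their flags as existentially quantified variables.

The reflexive transitive closure of an hMSO formula $\varphi(u,v)$, which may have further free variables, is defined by

$$\forall X\,\big(\neg X(x)\vee X(y)\vee\exists u\exists v\,(X(u)\wedge\varphi(u,v)\wedge\neg X(v))\big).\tag{1}$$

Hence hMSO contains all unions of conjunctive nested two-way regular path queries. It still does if we add intersection of path expressions, and tests $\mathsf{loop}(E)$ that hold at $x$ when $E(x,x)$.

**Example 1.** Let $\mathcal T=\{\top\sqsubseteq\mathsf{Pure}\sqcup\mathsf{Applied}\}$, and let $q(x,y)$ be

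$$\Big(\mathsf{cites}\cdot\big(\mathsf{loop}((\mathsf{cites}\cdot\mathsf{Pure}?)^+)\cup\mathsf{loop}((\mathsf{cites}\cdot\mathsf{Applied}?)^+)\big)\Big)^*(x,y).$$

It asks for a chain of citations in which every cited paper lies on a citation cycle within one area. A certain answer needs such a chain for every classification of the papers. The OMQ thus has three nested levels of set quantifiers: for the classification, the chain, and the cycles.

Even simple instances of containment encode Ramsey theory. Folkman's theorem (1970) says that the disjunctive Datalog query "every 2-colouring of the edges has a monochromatic triangle" is not contained in the query "there is a 4-clique". ∎

For a query $\varphi(\bar x)$ and fresh unary symbols $M_i$, let $\varphi^M=\exists\bar x\,(\bigwedge_i M_i(x_i)\wedge\varphi)$.

**Lemma 1.** Let $\varphi$ be in hMSO or hGSO.

1. If $h:\mathcal A\to\mathcal B$ is a homomorphism of finite or infinite structures, then $\mathcal A\models\varphi(\bar a,h^{-1}(\bar Y))$ implies $\mathcal B\models\varphi(h(\bar a),\bar Y)$.
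2. $\varphi$ is effectively equivalent to a ∀∃-formula. If $\psi$ is a ∀∃-formula, then $\psi^M$ is also equivalent to one.
3. For arbitrary queries, $\varphi_1\subseteq\varphi_2$ iff $\varphi_1^M\subseteq\varphi_2^M$. Moreover, $\varphi_1$ is FO-rewritable iff $\varphi_1^M$ is.

*Proof.* Item 1 follows by induction. For $\forall X$, apply the hypothesis to the preimage of the given relation on $\mathcal B$.

For item 2, pass to prenex form. Then repeatedly replace $\exists x\forall S\,\psi$ by $\forall S'\exists x\,\psi'$, where $\psi'$ has $S'(x,\bar y)$ in place of $S(\bar y)$.

For item 3, the directions from left to right are immediate. For the converses, interpret the $M_i$ as singletons, that is, replace $M_i(y)$ by $y=x_i$. ∎

By item 3, it suffices to consider sentences.

## 4 Upper Bounds via Ramsey Theory

**Theorem 1.** Given a ∀∃-formula $\varphi_1$ and an hMSO formula $\varphi_2$, it is decidable in Tower whether $\varphi_1\subseteq\varphi_2$.

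We embed all finite structures that falsify $\varphi_2$ into templates, in which tuples of any given length have finitely many types. We then show that if $\varphi_1$ is false on the templates, this is witnessed by relations that depend only on types. Such relations can be found by exhaustive search.

### 4.1 Arrays and Their Types

For a sequence $w$ with finitely many values, let $\mathsf{first}(w)$ list these values in order of first occurrence.

**Definition 2.** A *$k$-array* over a finite set $Z$ is a map $u:\mathbb N^k\to Z$. If $k>0$, its *rows* are the $(k-1)$-arrays $u[i]=u(i,\cdot)$. The *type* $\mathsf{tp}(u)$ is the single entry of $u$ if $k=0$. Otherwise,

$$\mathsf{tp}(u)=\mathsf{first}\big(\mathsf{tp}(u[0]),\mathsf{tp}(u[1]),\dots\big).$$

We regard a tuple of $k$-arrays as one $k$-array over the product of their alphabets. The following facts are immediate by induction on $k$.

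- **(T1)** The types of $k$-arrays are exactly the non-empty repetition-free lists of types of $(k-1)$-arrays. So there are finitely many, and they can be enumerated.
- **(T2)** For $\alpha:Z\to Z'$, the type of $\alpha\circ u$ is computable from $\alpha$ and $\mathsf{tp}(u)$.
- **(T3)** Consider a statement built from tests on the entry $u(\xi_1,\dots,\xi_k)$, Boolean connectives, and quantifiers over $\xi_1,\dots,\xi_k$, nested in this order. Its truth value is computable from $\mathsf{tp}(u)$.

A surjection $\pi:[p]\to[N]$ is *rigid* if $\min\pi^{-1}(1)<\dots<\min\pi^{-1}(N)$. Rigid surjections are closed under composition.

**Fact 1** (Graham and Rothschild 1971). For all $j\le N$ and $r$ there is $p$ with the following property. For every $r$-colouring of the rigid surjections $[p]\to[j]$, there is a rigid surjection $\pi:[p]\to[N]$ such that all $\rho\circ\pi$, for rigid surjections $\rho:[N]\to[j]$, have the same colour.

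**Lemma 2.** For every finite set $\Theta$ and all $N,r$ there is $p$ with the following property. For every $r$-colouring $\kappa$ of $\Theta^p$, there is a rigid surjection $\pi:[p]\to[N]$ such that $\kappa(w\circ\pi)$, for $w\in\Theta^N$, depends only on $\mathsf{first}(w)$.

*Proof.* Colour each rigid surjection $\rho':[p]\to[j]$ by the function $s\mapsto\kappa(s\circ\rho')$ on $\Theta^j$. Apply Fact 1 successively for all $j\le N$, and compose the resulting surjections. This gives $\pi$ such that the colour of $\rho\circ\pi$ depends only on $j$. Every $w\in\Theta^N$ factors as $\mathsf{first}(w)\circ\rho$ with $\rho$ a rigid surjection, and the claim follows. ∎

Let $\chi$ be a colouring of the $k$-arrays over $Z'$. A $k$-array $u$ over $Z$ is *canonical* for $\chi$ if, as $\alpha$ ranges over the maps $Z\to Z'$, the colour $\chi(\alpha\circ u)$ depends only on $\mathsf{tp}(\alpha\circ u)$.

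**Lemma 3.** Let $Z,Z'$ be finite, and let $\chi$ colour the $k$-arrays over $Z'$ with finitely many colours. For every $k$-array $u$ over $Z$, some array of the same type is canonical for $\chi$.

*Proof.* We use induction on $k$. For $k=0$, the array $u$ is itself canonical. Let $k>0$, and assume the lemma for $k-1$. We first derive a product version of this assumption.

*Claim.* Let $v$ be a $(k-1)$-array over a finite set $Y$. Let $\chi'$ be a finite colouring of the $p$-tuples of $(k-1)$-arrays over $Z'$. There are $v_1,\dots,v_p$ of type $\mathsf{tp}(v)$ such that, for all maps $\beta_j:Y\to Z'$, the colour $\chi'(\beta_1\circ v_1,\dots,\beta_p\circ v_p)$ depends only on the types of the $p$ arrays $\beta_j\circ v_j$.

We prove the claim by induction on $p$, the case $p=0$ being trivial. Suppose $\chi'$ has $r$ colours. Let $K$ be the number of tuples $(\beta_1,\dots,\beta_{p-1})$.

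The space of all $r^K$-colourings of the $(k-1)$-arrays over $Z'$ is compact in the product topology. For an array $w$ of type $\mathsf{tp}(v)$, the colourings for which $w$ is canonical form an open set, because only finitely many arrays $\beta\circ w$ are involved. By the lemma for $k-1$, these sets cover the space. So there is a finite set $W$ of arrays of type $\mathsf{tp}(v)$ that contains a canonical array for each such colouring.

Colour a $(p-1)$-tuple $\bar y$ of arrays by the finite family $(\chi'(\bar y,\beta\circ w))_{\beta,\,w\in W}$. The claim for $p-1$ gives $v_1,\dots,v_{p-1}$. Next, colour a single array $y$ by the family

$$\big(\chi'(\beta_1\circ v_1,\dots,\beta_{p-1}\circ v_{p-1},y)\big)_{\beta_1,\dots,\beta_{p-1}} ,$$

and choose $v_p\in W$ canonical for this colouring. Changing $\beta_1,\dots,\beta_{p-1}$ without changing types now preserves the $\chi'$-colour, and so does changing $\beta_p$. This proves the claim.

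Now let $\mathsf{tp}(u)=(t_1,\dots,t_N)$. Choose a row $u_i$ of each type $t_i$, and let $v=(u_1,\dots,u_N)$, a $(k-1)$-array over $Y=Z^N$. Let $\Theta$ be the set of types of $(k-1)$-arrays over $Z'$. Take $p$ from Lemma 2 for $\Theta$, $N$ and the number of colours of $\chi$.

Write $\langle y_1,\dots,y_p\rangle$ for the $k$-array with rows $y_1,\dots,y_p,y_p,y_p,\dots$. Apply the claim to $\chi'(\bar y)=\chi(\langle\bar y\rangle)$. We obtain $v_1,\dots,v_p$ and a colouring $\kappa$ of $\Theta^p$ such that, for all $\beta_1,\dots,\beta_p$,

$$\chi(\langle\beta_1\circ v_1,\dots,\beta_p\circ v_p\rangle)=\kappa\big(\mathsf{tp}(\beta_1\circ v_1),\dots,\mathsf{tp}(\beta_p\circ v_p)\big).$$

Take $\pi$ for $\kappa$ from Lemma 2. With $\mathrm{pr}_i:Z^N\to Z$ the projections, put

$$u'=\langle\mathrm{pr}_{\pi(1)}\circ v_1,\dots,\mathrm{pr}_{\pi(p)}\circ v_p\rangle .$$

By (T2), the $j$-th of these rows has type $t_{\pi(j)}$. Since $\pi$ is rigid, $\mathsf{tp}(u')=\mathsf{tp}(u)$.

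Given $\alpha:Z\to Z'$, let $w\in\Theta^N$ have entries $w_i=\mathsf{tp}(\alpha\circ u_i)$. Then $\chi(\alpha\circ u')=\kappa(w\circ\pi)$. This depends only on $\mathsf{first}(w)$, which equals $\mathsf{tp}(\alpha\circ u')$. So $u'$ is canonical. ∎

### 4.2 Templates

Let $\varphi_2$ be an hMSO sentence. Write its negation in prenex form:

$$\theta=\exists\bar X_0\,\forall x_1\,\exists\bar X_1\cdots\forall x_k\,\exists\bar X_k\ \psi .$$

By adding dummy variables, we ensure that $k\ge1$ and that no arity in $\Sigma$ exceeds $k$. The variables $x_j$ and $\bar X_j$ have *level* $j$.

Let $\Lambda$ consist of all literals over these variables of the forms

$$\neg R(x_{i_1},\dots,x_{i_r}),\qquad x_i\ne x_j,\qquad X(x_i),\qquad\neg X(x_i).$$

The matrix $\psi$ is a positive Boolean combination of members of $\Lambda$. Let $G$ be the set of all subsets of $\Lambda$ that satisfy $\psi$ when the members of $\Lambda$ are read as propositional variables. Let $D$ be the set of all sets of variables of $\theta$.

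Intuitively, an index $\bar\xi\in\mathbb N^k$ names a play of the model-checking game for $\theta$. An array over $G$ records the literals that hold at the end of each play. An array over $D$ records, for one element, the variables that were assigned this element or a set containing it.

**Definition 3.** Let $g$ be a $k$-array over $G$. A $k$-array $f$ over $D$ is a *point of $g$* if it satisfies the following conditions.

- **(P1)** Whether a variable of level $j$ belongs to $f(\bar\xi)$ depends only on $\xi_1,\dots,\xi_j$.
- **(P2)** For all $j\in[k]$ and $\xi_1,\dots,\xi_{j-1}$ there is $\xi_j$ such that $x_j\in f(\bar\xi)$ for all remaining indices.
- **(P3)** Whenever $x_i\in f(\bar\xi)$:
  - if $X(x_i)\in g(\bar\xi)$, then $X\in f(\bar\xi)$;
  - if $\neg X(x_i)\in g(\bar\xi)$, then $X\notin f(\bar\xi)$;
  - if $(x_i\neq x_j)\in g(\bar\xi)$, then $x_j\notin f(\bar\xi)$.

The *template* $\mathcal U_g$ has the points of $g$ as its elements, and may be empty. The fact $R(f_1,\dots,f_r)$ holds in $\mathcal U_g$ unless there are $\bar\xi$ and a literal $\neg R(x_{i_1},\dots,x_{i_r})\in g(\bar\xi)$ with $x_{i_l}\in f_l(\bar\xi)$ for all $l\in[r]$.

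**Lemma 4.** A finite structure satisfies $\theta$ iff it is isomorphic to an induced substructure of some $\mathcal U_g$.

*Proof.* Let $\mathcal F$ be a non-empty induced substructure of $\mathcal U_g$. We describe a winning strategy for the existential player.

When her opponent picks a point $f$ for $x_j$, she uses (P2) to extend the indices $\xi_1,\dots,\xi_{j-1}$ chosen so far by an index $\xi_j$ with $x_j\in f(\bar\xi)$. She interprets each $X$ of level $j\geq 0$ as $\{f'\in\mathcal F\mid X\in f'(\bar\xi)\}$. By (P1), this does not depend on later indices.

At the end of the play, the point $f$ chosen for $x_i$ satisfies $x_i\in f(\bar\xi)$, for every $i$. By (P3) and the definition of facts, all literals in $g(\bar\xi)$ are true. Hence $\psi$ is true.

Conversely, let $\mathcal A\models\theta$ be finite. Fix a winning strategy and a surjection $e:\mathbb N\to\mathcal A$. For each $\bar\xi$, consider the play of this strategy in which $x_j=e(\xi_j)$ for all $j$. Let $g(\bar\xi)$ be the set of literals of $\Lambda$ that are true in this play. It belongs to $G$. For $a\in\mathcal A$, let $f_a(\bar\xi)$ consist of the $x_j$ that are assigned $a$ and the $X$ that are assigned a set containing $a$.

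Conditions (P1)–(P3) hold by construction. The map $a\mapsto f_a$ is injective, since $x_1\in f_a(\bar\xi)$ iff $e(\xi_1)=a$.

If $R(a_1,\dots,a_r)$ holds in $\mathcal A$, then no true literal denies it, so $R(f_{a_1},\dots,f_{a_r})$ holds in $\mathcal U_g$. If it fails in $\mathcal A$, choose $\bar\xi$ with $e(\xi_l)=a_l$ for all $l\le r$. Then $\neg R(x_1,\dots,x_r)\in g(\bar\xi)$, so it fails in $\mathcal U_g$ as well. ∎

### 4.3 Certificates

An array $(g,f_1,\dots,f_r)$ over $G\times D^r$, where $r\ge0$, is *legal* if all $f_i$ are points of $g$. Its type is then called a *legal $r$-type*. By (T3), the type of an array tells us whether it is legal, and which equalities and facts hold among the $f_i$ in $\mathcal U_g$. By (T2), it also gives the type of each subtuple $(g,f_{i_1},\dots,f_{i_s})$.

Write $\neg\varphi_1$ as $\exists\bar S\,\forall y_1\cdots y_n\,\eta$, with $n\ge1$ and $\eta$ quantifier-free. A *certificate* assigns to each $S\in\bar S$ of arity $r$ a set $\lambda(S)$ of legal $r$-types, in such a way that $\eta$ is true for every legal $n$-type $t$. Here equalities and $\Sigma$-atoms are read off $t$. An atom $S(y_{i_1},\dots,y_{i_r})$ is true if the type of the corresponding subtuple lies in $\lambda(S)$.

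**Proposition 1.** $\varphi_1\subseteq\varphi_2$ iff there is a certificate.

*Proof.* Let $\lambda$ be a certificate, and let $\mathcal A\not\models\varphi_2$ be finite. By Lemma 4, we may assume that $\mathcal A$ is an induced substructure of some $\mathcal U_g$. Put a tuple $\bar f$ into $S$ iff $\mathsf{tp}(g,\bar f)\in\lambda(S)$. Then $\forall\bar y\,\eta$ holds, so $\mathcal A\not\models\varphi_1$.

Conversely, assume $\varphi_1\subseteq\varphi_2$. By Lemma 4, every finite induced substructure of $\mathcal U_g$ falsifies $\varphi_2$. So it falsifies $\varphi_1$, and has an expansion that satisfies $\forall\bar y\,\eta$. By propositional compactness, each non-empty $\mathcal U_g$ has such an expansion $\mathcal U_g^+$. Fix one for each $g$.

Let $Z'$ be the disjoint union of the sets $G\times D^r$, for the arities $r$ of the variables $\bar S$. Colour a legal array $(g,\bar f)$ with $\mathcal U_g\neq\emptyset$ by the set of all $S$ such that $\mathcal U_g^+\models S(\bar f)$. Colour all other $k$-arrays over $Z'$ by $\emptyset$. Call this colouring $\chi$.

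For each legal $n$-type $t$, choose an array $u_t$ of that type. Combine these finitely many arrays into one array $u=(u_t)_t$ over a product alphabet. Lemma 3 gives a canonical array $u'=(u'_t)_t$ of the same type. By (T2), each $u'_t$ has type $t$. Let $\lambda(S)$ consist of the types of those arrays $\alpha\circ u'$ whose colour contains $S$.

Consider $u'_t=(g,f_1,\dots,f_n)$. Each subtuple $(g,\bar f)$ whose length is an arity of $\bar S$ has the form $\alpha\circ u'$. As $u'$ is canonical,

$$\mathsf{tp}(g,\bar f)\in\lambda(S)\quad\text{iff}\quad\mathcal U_g^+\models S(\bar f).$$

Since $\mathcal U_g^+\models\eta(f_1,\dots,f_n)$, the formula $\eta$ is true for $t$. Thus $\lambda$ is a certificate. ∎

*Proof of Theorem 1.* Pass to sentences by Lemma 1, and search for a certificate. The sets $G$ and $D$ have at most doubly exponential size. By (T1), the number of types is bounded by a tower of exponentials of height $O(k)$ over the size of the alphabet. The search takes time elementary in this number. ∎

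## 5 Upper Bounds via Reductions

We now extend Theorem 1, first to guarded quantifiers and then to ontologies.

### 5.1 Guarded Quantifiers

**Corollary 1.** Containment of a disjunctive Datalog query or an hGSO query in an hGSO query is in Tower.

*Proof.* We may assume that $\varphi_1$ and $\varphi_2$ are sentences, and that $\varphi_1$ is a ∀∃-sentence in which $\Sigma$-atoms and equalities occur only positively. Both are preserved under homomorphisms.

For each $R\in\Sigma$, take a symbol $R'$ with one more argument, which names the fact. A structure $\mathcal B$ over these symbols defines a $\Sigma$-structure $I(\mathcal B)$, by reading $R(\bar x)$ as $\exists e\,R'(e,\bar x)$. Making this replacement in $\varphi_1$ gives a ∀∃-sentence $\varphi_1'$.

A *place* for a guarded variable $X$ is a symbol $R$ together with a tuple of positions of $R$, one for each argument of $X$. We obtain an hMSO sentence $\varphi_2'$ from $\varphi_2$ as follows, using a set variable $X_p$ for each place $p$.

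- A guarded literal $R(\bar x)\wedge(\neg)X(\bar y)$, with $\bar y$ at place $p$, becomes $\exists e\,(R'(e,\bar x)\wedge(\neg)X_p(e))$. Other $\Sigma$-atoms are treated as in $\varphi_1'$.
- A subformula $\forall X\,\psi$ becomes $\forall(X_p)_p\,(\mathit{conflict}\vee\psi')$. Here *conflict* says that two facts, named $e$ and $e'$, have the same tuple at places $p$ and $p'$, while $X_p(e)$ and $\neg X_{p'}(e')$ hold.

A family $(X_p)_p$ without conflict defines a relation $X$ that gives the literals the same truth values. By induction, $I(\mathcal B)\models\varphi_2$ implies $\mathcal B\models\varphi_2'$. Hence $\varphi_1\subseteq\varphi_2$ implies $\varphi_1'\subseteq\varphi_2'$.

If no element of $\mathcal B$ names two facts, then every $X$ arises from a family without conflict. In that case $\mathcal B\models\varphi_2'$ also implies $I(\mathcal B)\models\varphi_2$. Every finite $\Sigma$-structure is homomorphically equivalent to $I(\mathcal B)$ for such a $\mathcal B$: add a fresh name for each fact. So $\varphi_1'\subseteq\varphi_2'$ implies $\varphi_1\subseteq\varphi_2$. The translation is elementary, and Theorem 1 applies. ∎

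### 5.2 Ontologies

Ontologies create anonymous elements. We eliminate them by a version of the composition method (Shelah 1975) that stays inside hMSO.

Fix $m\ge1$, and let $W=[m]^*$. For a $\Sigma$-structure $\mathcal A$, the *forest* $\mathcal A^\sharp$ has domain $\mathcal A\times W$. Its roots $(a,\varepsilon)$ are identified with the elements of $\mathcal A$ and carry the facts of $\mathcal A$. A relation $s_i$ links each node $x=(a,w)$ to its child $xi=(a,wi)$.

A *forest formula* is an hMSO formula over $\Sigma\cup\{s_1,\dots,s_m\}$ that may also use atoms $\mathsf{some}[\chi]$. Here $\chi(\bar X)$ is any MSO formula over the tree $(W,s_1,\dots,s_m)$ whose free variables are set variables. The atom holds if one of the trees $\{a\}\times W$ satisfies $\chi$, with the sets $\bar X$ restricted to that tree.

**Lemma 5.** For every forest formula $\varphi(\bar x)$ one can compute an hMSO formula $\varphi^\flat(\bar x)$ such that $\mathcal A^\sharp\models\varphi(\bar a)$ iff $\mathcal A\models\varphi^\flat(\bar a)$, for all $\mathcal A$ and all tuples $\bar a$ in $\mathcal A$.

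*Proof.* Using the markers $M_i$ as in Lemma 1, we may assume that $\varphi$ is a sentence. Put it in prenex form. Replace each $\exists x$ by a quantifier $\exists^1P_x$ that ranges over singleton sets. Replace each literal by the statement that it holds for some choice of its arguments from the respective sets $P_x$.

For a $\Sigma$-atom, this statement concerns only roots. For every other literal, it has the form $\mathsf{some}[\chi]$. The matrix is now monotone in each $P_x$. Let $Z_1,\dots,Z_\ell$ be the quantified sets, in order. Let $\varphi_j(Z_1,\dots,Z_j)$ be the formula that remains after deleting the first $j$ quantifiers.

We define the *$j$-profile* of a $j$-tuple of subsets of $W$ by downward induction. The $\ell$-profile records which of the sets contain the root and which formulas $\chi$ of the matrix hold. For $j<\ell$, the $j$-profile is a pair. Its first component is the set of $(j+1)$-profiles of all extensions by one set. Its second component is the set of $(j+1)$-profiles of all extensions by a singleton. There are finitely many candidate profiles, and each is MSO-definable. So the unique $0$-profile is computable, by the decidability of MSO on the infinite tree (Rabin 1969).

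Sets $Z_1,\dots,Z_j$ in $\mathcal A^\sharp$ induce a colouring $c$ of $\mathcal A$, which gives each root the $j$-profile of its tree. We encode colourings by tuples of set variables. Any condition on the colours of given elements is then a quantifier-free hMSO formula. We construct $\varphi_j^\flat$ such that

$$\mathcal A^\sharp\models\varphi_j(Z_1,\dots,Z_j)\quad\text{iff}\quad\mathcal A\models\varphi^\flat_j(c).$$

For $j=\ell$, each statement in the matrix says that some element, or the arguments of some fact, have certain colours. This is expressible in hMSO.

For $j<\ell$, let $\mathit{mis}$ say that, for some $y$, the colour $c'(y)$ is not in the first component of $c(y)$. The colourings $c'$ that falsify $\mathit{mis}$ are exactly those induced by some choice of $Z_{j+1}$. If the next quantifier is $\forall$, we can therefore take

$$\varphi_j^\flat=\forall c'\,(\mathit{mis}\vee\varphi_{j+1}^\flat(c')).$$

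If it is $\exists^1$, we take

$$\varphi_j^\flat=\exists x\bigvee_t\Big(t\text{ is in the second component of }c(x)\ \wedge\ \forall c'\,\big(\mathit{mis}\vee c'(x)\ne t\vee\varphi^\flat_{j+1}(c')\big)\Big).$$

Suppose this formula holds, with witnesses $x$ and $t$. Choose a singleton in the tree of $x$ that yields profile $t$. The colouring it induces satisfies $\varphi^\flat_{j+1}$, so the singleton witnesses $\varphi_j$.

Conversely, suppose that a singleton $P$ in the tree of $x$ witnesses $\varphi_j$, and let it yield profile $t$ there. Any $c'$ that falsifies $\mathit{mis}$ and has $c'(x)=t$ is induced by a set that agrees with $P$ on the tree of $x$. This set contains $P$. By monotonicity it satisfies $\varphi_{j+1}$, so $c'$ satisfies $\varphi_{j+1}^\flat$.

Finally, substitute the unique $0$-profile for $c$ in $\varphi_0^\flat$. ∎

**Theorem 2.** Let $(\mathcal T,\Sigma,q)$ be an OMQ with $\mathcal T$ in $\mu\mathcal{ALCOI}$ or $\mathcal{SROI}$, and $q$ in hMSO. One can compute an hMSO formula over $\Sigma$ that defines its certain answers.

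*Proof.* We first reduce $\mathcal{SROI}$ to $\mu\mathcal{ALCOI}$. The universal role and reflexivity can be expressed by the other constructs. For each role $r$, one can compute a regular expression $E_r$ such that closing any interpretation under the role inclusions gives $r$ the former extension of $E_r$ (Horrocks, Kutz, and Sattler 2006). For simple roles, the only ones allowed with Self, $E_r$ is a union of roles.

Replace $r$ by $E_r$ in the concepts and in $q$, and drop the role inclusions. For each remaining role axiom, such as disjointness, add to $q$ a disjunct saying that it is violated. This preserves certain answers.

So let $\mathcal T$ be in $\mu\mathcal{ALCOI}$. Let $\mathit{Sub}$ contain the subconcepts of $C_{\mathcal T}$ and the concept names of $\Sigma$ and $q$. Let $\exists r_1.D_1,\dots,\exists r_m.D_m$ be its existential restrictions, where we may assume $m\ge1$.

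*Describing an interpretation.* An *annotation* of $\mathcal A^\sharp$ consists of a set $X_D$ for each $D\in\mathit{Sub}$ and a set $Y_D$ for each disjunction $D$. Let $\sim$ be the least equivalence relation with $x\sim o$ for all $x\in X_{\{o\}}$. The annotation defines an interpretation $\mathcal I$ on the classes $[x]$ of $\sim$. A concept name $A$ denotes the image of $X_A$, and a name $o$ denotes $[o]$. The role edges of $\mathcal I$ are the images of:

- the edges of $\mathcal A$;
- an $r_i$-edge from $x$ to $xi$, for each $x\in X_{\exists r_i.D_i}$;
- an $r$-loop at each $x\in X_{\exists r.\mathsf{Self}}$.

By (1), the relation $\sim$ and the atoms of $\mathcal I$ are hMSO-definable in the annotated forest. Hence some hMSO formula $q^{\mathcal I}$ says that $\mathcal I\models q$. To obtain it, replace atoms by their definitions and equality by $\sim$. Then replace each $\forall X\,\psi$ by "for all $X$, either $X$ is not closed under $\sim$ or $\psi$ holds".

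*Describing a strategy.* Call a position $([x],D)$ *claimed* if $x\in X_D$. Let $H$ be the graph of the following moves from claimed positions:

- all moves of the refuter, and all unfoldings;
- at a disjunction $D$, the move to the left disjunct if $x\in Y_D$, and to the right one otherwise;
- at $\exists r_i.D_i$, the move to $([xi],D_i)$, for each representative $x$.

The annotation is *bad* if one of the following holds.

1. One of its sets is not closed under $\sim$, some node is outside $X_{C_{\mathcal T}}$, or $\mathcal A$ has a fact $A(a)$ with $a\notin X_A$.
2. An edge of $H$ leads to an unclaimed position.
3. A claimed $\bot$ or negative literal is false in $\mathcal I$.
4. $H$ has an infinite path whose largest recurring priority is odd.

Conditions 1–3 are expressible in hMSO. For condition 4, consider such a path. If it visits classes of roots infinitely often, then, as $\mathcal A$ is finite, $H$ has a cycle whose largest priority is odd. The existence of such a cycle is expressed as in (1), with one set variable per subconcept.

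Otherwise, the path eventually visits only singleton classes of non-roots, because every larger class contains a root. From then on it follows tree edges and loops within one tree. The existence of an offending path of this kind in one tree is expressed by an atom $\mathsf{some}[\chi]$.

Conversely, such a cycle or such a path within a tree yields a path as in condition 4. So badness is expressed by a forest formula $\mathit{bad}$.

*Correctness.* We claim that the certain answers are defined on $\mathcal A^\sharp$ by

$$\forall\bar X\,\forall\bar Y\,(\mathit{bad}\vee q^{\mathcal I}).$$

If an annotation is not bad, the verifier wins from every claimed position by staying in $H$. Then $\mathcal I\models\mathcal T$, and $a\mapsto[a]$ is a homomorphism from $\mathcal A$ that respects the names. So every certain answer satisfies the formula.

Conversely, let $\mathcal J\models\mathcal T$ and $h:\mathcal A\to\mathcal J$ witness that $\bar a$ is not a certain answer. Fix a positional winning strategy on $\mathcal J$, and extend $h$ to $\mathcal A^\sharp$ as follows. If $(h(x),\exists r_i.D_i)$ is winning, let $h(xi)$ be the successor chosen by the strategy. Otherwise let $h(xi)=h(x)$. Let $X_D$ contain the nodes $x$ for which $(h(x),D)$ is winning, and let $Y_D$ record the strategy's choices.

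The map $h$ is constant on classes and induces a homomorphism $\mathcal I\to\mathcal J$. It sends edges of $H$ to moves that follow the strategy from winning positions. Hence the annotation is not bad. By Lemma 1, $\mathcal I$ falsifies $q$ at $\bar a$, since $\mathcal J$ does.

This proves the claim, and Lemma 5 completes the proof. ∎

**Corollary 2.** Containment is decidable for OMQs with ontologies in $\mu\mathcal{ALCOI}$ or $\mathcal{SROI}$ and queries in hMSO. This includes unions of conjunctive nested two-way regular path queries with loop tests and intersection.

Our ABoxes may have isolated elements, and two names may be assigned the same element. The stricter conventions are covered as well. Let $\alpha$ be the UCQ saying that there is a fact and that each answer variable occurs in one. Let $\beta$ say that two names coincide. It suffices to replace each query $Q$ by $(Q\wedge\alpha)\vee\beta$, because deleting an isolated element that is neither named nor an answer yields a homomorphically equivalent structure.

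## 6 Lower Bounds

The tower of exponentials in Theorem 1 cannot be avoided. Non-elementary lower bounds are already known for nested monadically defined queries (Bourhis, Krötzsch, and Rudolph 2015). For hMSO there is a short direct argument.

**Theorem 3.** Containment of hMSO sentences is Tower-complete. Hardness holds even if the contained query is a Boolean regular path query.

*Proof.* The upper bound follows from Theorem 1 and Lemma 1. For the lower bound, we reduce from validity of FO sentences over non-empty finite words, which is Tower-hard (Stockmeyer 1974; Schmitz 2016).

Represent a word as a path with a successor relation $s$, letter predicates $P_a$, and markers $B$ and $E$ on its first and last node. Let $\varphi_1$ say that there is an $s$-path of lettered nodes from $B$ to $E$. It holds exactly in the structures into which some word maps homomorphically.

Let $\chi$ be an FO sentence over $<$ and the $P_a$. On words, negated atoms are disjunctions of positive atoms, so we may assume that $\chi$ has no negations. Replace $x<y$ by $s^+(x,y)$. Replace each $\forall x\,\chi'$ by the statement that there is an $s$-path from $B$ to $E$ all of whose nodes satisfy the translation of $\chi'$. By (1), the result is an hMSO sentence $\varphi_2$, and it agrees with $\chi$ on words. By Lemma 1, $\varphi_1\subseteq\varphi_2$ iff every word satisfies $\chi$. ∎

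Decidability depends on the syntax of hMSO, and not only on preservation under homomorphisms. The encoding in the next proof is folklore.

**Proposition 2.** Containment of an MSO sentence in a UCQ is undecidable, even for sentences known to be preserved under homomorphisms.

*Proof.* Take binary symbols $R,\bar R,N$, and let

$$q=\exists x\,N(x,x)\vee\exists x\exists y\,(R(x,y)\wedge\bar R(x,y)).$$

Call a non-empty set *complete* if $N$ relates any two distinct members, and $R$ or $\bar R$ relates any two members. For an FO sentence $\chi$ over $R$, let $\varphi$ say that $q$ holds or some complete set induces a model of $\chi$.

A homomorphism into a structure that falsifies $q$ maps each complete set onto a complete set, isomorphically with respect to $R$. So $\varphi$ is preserved under homomorphisms. Moreover, $\varphi\subseteq q$ iff $\chi$ has no finite model. This is undecidable by Trakhtenbrot's theorem. ∎

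## 7 First-Order Rewritability

To decide FO-rewritability, we need to bound the treewidth of a possible rewriting. The next lemma extends the use of high-girth structures by Feder and Vardi (1998) and by Feier, Kuusisto, and Lutz (2019) to alternating quantifiers.

**Lemma 6.** Let $\varphi$ be a prenex hMSO sentence with $k\ge1$ first-order quantifiers. Let $\mathcal A\models\varphi$ be finite, and let $n\ge1$. There is a finite $\mathcal B\models\varphi$ with a homomorphism to $\mathcal A$, such that all substructures of $\mathcal B$ with at most $n$ elements have treewidth less than $k$.

*Proof.* Let $\varphi'$ arise from $\varphi$ by deleting an initial part of the prefix, leaving $l$ first-order quantifiers. Let $\bar a$ assign elements of $\mathcal A$ to the other $k-l$ first-order variables. By induction on $\varphi'$, we construct a finite $\mathcal B$ containing $\bar a$ and a homomorphism $h:\mathcal B\to\mathcal A$ such that:

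- **(a)** $h^{-1}(a)=\{a\}$ for each $a$ in $\bar a$;
- **(b)** $\mathcal A\models\varphi'(\bar a,\bar Y)$ implies $\mathcal B\models\varphi'(\bar a,h^{-1}(\bar Y))$, for all $\bar Y$;
- **(c)** every non-empty set of at most $n$ elements outside $\bar a$ induces a subgraph of the Gaifman graph of treewidth less than $l$.

If $\varphi'$ is quantifier-free, take the substructure of $\mathcal A$ induced by $\bar a$.

If $\varphi'=\exists x\,\varphi''$, take the structures for $\varphi''$ and all tuples $\bar aa$. Form their union, sharing only $\bar a$. Property (b) follows from Lemma 1. For (c), each of the structures has at most one further distinguished element, which raises the treewidth bound by at most one.

If $\varphi'=\forall X\,\varphi''$, start from the pair $(\mathcal B',h')$ for $\varphi''$ and $\bar a$. Perform the following step for each $a\in\mathcal A$ outside $\bar a$, in turn.

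Suppose that the fibre over $a$ in the current structure has $p$ elements. If $p\le1$, do nothing. Otherwise take a finite $p$-uniform hypergraph that has no cycle of length at most $n$, and in which every 2-colouring of the vertices makes some edge monochromatic (Erdős and Hajnal 1966). For each edge, take a copy of the current structure and identify its fibre over $a$ with that edge. The copies share $\bar a$ and are otherwise disjoint. Their maps to $\mathcal A$ agree, and (a) is preserved.

This step also preserves (c). For a set of at most $n$ elements outside $\bar a$, the incidence graph between these elements and the copies is a forest, since a cycle would give a short cycle in the hypergraph. The induced subgraph is therefore built from small subgraphs of the copies by disjoint unions and by gluing at single vertices. Neither operation raises treewidth.

Let $(\mathcal B,h)$ be the final result, and let $X\subseteq\mathcal B$. Going through the steps in reverse order, select at each one a copy on whose relevant fibre $X$ is constant. This gives a homomorphism $e:\mathcal B'\to\mathcal B$ that fixes $\bar a$, satisfies $h\circ e=h'$, and makes $e^{-1}(X)$ a union of fibres. So $e^{-1}(X)=h'^{-1}(Y)$ for some $Y\subseteq\mathcal A$.

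If $\mathcal A\models\varphi'(\bar a,\bar Y)$, then $\mathcal B'\models\varphi''(\bar a,h'^{-1}(\bar Y),h'^{-1}(Y))$. Applying Lemma 1 to $e$ gives $\mathcal B\models\varphi''(\bar a,h^{-1}(\bar Y),X)$. As $X$ was arbitrary, (b) holds. ∎

**Theorem 4.** It is decidable whether an hMSO query is FO-rewritable. If it is, a rewriting into a UCQ with equalities can be computed.

*Proof.* By Lemma 1, consider a sentence $\varphi$ as in Lemma 6. A finite model is *minimal* if no proper induced substructure is a model. Let $\mathcal M$ be the class of minimal models of treewidth less than $k$.

Minimality is expressible in MSO. So we can decide whether $\mathcal M$ is finite up to isomorphism, and list its members if it is. Indeed, the terms that denote its members form an effectively regular tree language, and hence the set of their sizes is effectively semilinear (Courcelle and Engelfriet 2012).

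If $\mathcal M$ is finite, let $q_{\mathcal M}$ be the UCQ saying that some member of $\mathcal M$ maps homomorphically into the input. By Lemma 1, $q_{\mathcal M}\subseteq\varphi$. We claim that $\varphi$ is FO-rewritable iff $\mathcal M$ is finite and $\varphi\subseteq q_{\mathcal M}$. This condition is decidable by Theorem 1, and it is clearly sufficient.

For necessity, let $\varphi$ be FO-rewritable. An FO sentence preserved under homomorphisms on finite structures is equivalent there to a UCQ (Rossman 2008). So all minimal models of $\varphi$ have at most $n$ elements, for some $n$, and $\mathcal M$ is finite.

Given a finite $\mathcal A\models\varphi$, take $\mathcal B$ from Lemma 6 for this $n$. It contains a minimal model, which has at most $n$ elements and therefore treewidth less than $k$. This member of $\mathcal M$ maps into $\mathcal A$, so $\mathcal A\models q_{\mathcal M}$. ∎

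**Corollary 3.** FO-rewritability is decidable for the OMQs of Corollary 2. If such an OMQ has a rewriting into monadic Datalog, conjunctive nested path queries, or regular queries, then one can be computed.

*Proof.* The first statement follows from Theorems 2 and 4. For the second, enumerate the candidates and test each for equivalence by Theorems 1 and 2. ∎

## 8 Conclusions and Future Work

We have shown that containment remains decidable when recursion and disjunction are nested without restriction in monadic or guarded queries, and that the contained query needs no arity restriction at all. In the monadic case, FO-rewritability is decidable too, and both results hold under ontologies with inverses, nominals, role chains or fixpoints. Counting is left out for a reason: with functional roles and unique names, both problems are undecidable (Bienvenu et al. 2014b).

Our bounds are tight for hMSO and hGSO. We do not give tight bounds for FO-rewritability, or for particular combinations of a DL and a path language. Corollary 3 finds a navigational or monadic Datalog rewriting when there is one, but does not decide whether one exists. Finally, Proposition 2 concerns only the contained query. We do not know whether containment of disjunctive Datalog in an arbitrary homomorphism-closed MSO query is decidable, as it is for plain Datalog.
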